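\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sG}{\mathscr G}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ol}{\overline}
\newcommand{\pto}{\stackrel{P}{\rightarrow}}
\newcommand{\dto}{\stackrel{D}{\rightarrow}}
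\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Efficiency of Graph-Based Two-Sample Tests]{A Short Proof of the Efficiency Formula for Graph-Based Two-Sample Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many nonparametric two-sample tests build a graph on the pooled data and count the edges joining the two samples. Bhattacharya computed the asymptotic (Pitman) efficiency of such a test for a general directed graph. That proof replaces the sample labels by independent ones, applies one normal approximation theorem for bounded degrees and another for growing degrees, and then conditions on the sample sizes.

This paper gives a short proof which treats both cases at once and keeps the sample sizes fixed. Exchanging two labels yields a first-order linear differential equation for the joint characteristic function of the statistic and the score. Its two coefficients are the null variance and the local shift. The only central limit theorem used is the classical one, and the fourth moment assumption on the score is not needed.
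\end{abstract}

\maketitle

\section{Introduction}

Consider two distributions $F$ and $G$ with densities on $\R^d$, and independent random samples $\sX_{N_1}=\{X_1,\ldots,X_{N_1}\}$ from $F$ and $\sY_{N_2}=\{Y_1,\ldots,Y_{N_2}\}$ from $G$. We wish to test
\[
H_0: F=G \quad\text{against}\quad H_1: F\ne G .
\]
Write $N=N_1+N_2$ and $\cZ_N=\sX_{N_1}\cup\sY_{N_2}$. All limits are taken as $N\to\infty$ with
\[
p_N:=N_1/N\to p\in(0,1),\qquad q_N:=N_2/N\to q=1-p .
\]

A well-known family of tests joins the points of $\cZ_N$ by a graph and asks how often an edge connects the two samples. The graph may be the minimum spanning tree \cite{fr}, a nearest neighbor graph \cite{henze,schilling}, or a minimum matching \cite{rosenbaum}. Bhattacharya \cite{bbb} placed these tests in the following common framework.

\begin{defn}
A \emph{directed graph functional} $\sG$ assigns to each finite set $S\subset\R^d$, in a measurable way, a directed graph $\sG(S)$ on $S$ without loops or repeated edges. Two opposite edges are allowed. Let $T_N$ be the fraction of the edges of $\sG(\cZ_N)$ that start in $\sX_{N_1}$ and end in $\sY_{N_2}$. The \emph{standardized statistic} is
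\begin{equation}\label{eq:R}
\cR_N:=\sqrt N\left(T_N-\frac{N_1N_2}{N(N-1)}\right),
\end{equation}
where the subtracted term is the null mean. If the graph has no edges, we put $\cR_N=0$.
\end{defn}

The main theorem of \cite[Section 3.1]{bbb} expresses the Pitman efficiency of $\cR_N$ through the degrees of the graph. Our purpose is to give it a simpler proof.

\subsection{Normal Approximation for Graph-Based Tests}

By Le Cam's third lemma, the problem is to find the joint null limit of $\cR_N$ and the score. Given the pooled sample, the null labels are uniformly distributed subject to having $N_1$ of one kind and $N_2$ of the other. This dependence has mainly been handled in two ways.

\begin{itemize}
\item[(1)] \emph{Independent labels.} The proof in \cite[Appendices A--C]{bbb} makes the labels independent and proves a three-dimensional limit theorem for the statistic, the score and the label count. For bounded degrees it invokes the dependency graph theorem of Chen and Shao \cite{chenshao}. For growing degrees it invokes the exchangeable pair theorem of Reinert and R\"ollin \cite{rr}, followed by a term-by-term expansion of six variances. It then conditions on the label count being $N_1$. This event has probability of order $N^{-1/2}$, so the last step requires more than weak convergence. Chen and Friedman \cite{chenfriedman} and Zhu and Chen \cite{zhuchen} obtain null limits for undirected graphs along the same route. Athreya et al.\ \cite{athreya} recently characterized normality for independent labels, which corresponds to Poisson sample sizes.

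\item[(2)] \emph{Double-indexed permutation statistics.} An edge count is a special case of these. They have been studied by the method of moments \cite{daniels,pham} and by Stein's method \cite{be,fangrollin,zhao}, most recently by Liu, Shao and Xu \cite{lsx}. One could normalize the arrays, truncate the score and appeal to a theorem of this type, but the main work would then lie in the theorem cited.
\end{itemize}

\subsection{Summary of Results}

We prove the efficiency formula directly under the permutation distribution, using none of the limit theorems above.

\begin{enumerate}
\item Theorem \ref{thm:main} gives the limit of $\cR_N$ under the null and under local alternatives, and hence the formula of \cite{bbb}. The hypotheses are slightly weaker than those of \cite{bbb}: one degree condition replaces two cases, and the score needs no fourth moment. The undirected formula follows (Corollary \ref{cor:undirected}).

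\item The probabilistic content is a single estimate for a fixed graph (Proposition \ref{ppn:key}). We differentiate the joint characteristic function of the statistic and the score in its first argument only. An exchange of two labels turns this derivative into a linear differential equation. The score enters through the initial value, which is the characteristic function of an i.i.d.\ sum, and through one coefficient. A short coupling evaluates the coefficients.
\end{enumerate}

The individual tools are known. The reduction by Le Cam's lemma is that of \cite{bbb}, and splitting an edge count into linear and quadratic parts is standard (see \cite{be}). Differential equations for characteristic functions go back to Stein's early work on permutation statistics (see the account in \cite{chenpoly}) and to Tikhomirov \cite{tikhomirov}; see also R\"ollin \cite{rollin}. The exchange identity \eqref{eq:swap} is in the spirit of the Stein couplings of Chen and R\"ollin \cite{chenrollin}, and close relatives appear in \cite{fangrollin,lsx}. The coupling in Lemma \ref{lem:coupling} is H\'ajek's \cite{hajek}. Chatterjee \cite{chatterjee} used the Efron--Stein inequality to control a coefficient of the same kind. What this paper contributes is the way these tools are combined.

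\section{Preliminaries}

For $u\in\R^N$, write $\ol u=\frac1N\sum_j u_j$. Products of vectors under the bar are taken coordinatewise, so that $\ol{uw}=\frac1N\sum_j u_jw_j$. The indices $j$ and $k$ range over $\{1,\ldots,N\}$, and $\ii=\sqrt{-1}$.

Let $\{\P_\theta\}_{\theta\in\Theta}$ be a family of distributions on $\R^d$ with densities $f(\cdot|\theta)$, where $\Theta\subseteq\R^\ell$ is open, and fix $\theta_1\in\Theta$.

\begin{assumption}\label{as:qmd}
The family is \emph{quadratic mean differentiable} at $\theta_1$. That is, for some \emph{score function} $\eta:\R^d\to\R^\ell$, as $\varepsilon\to0$,
\[
\int\Big(\sqrt{f(z|\theta_1+\varepsilon)}-\sqrt{f(z|\theta_1)}-\tfrac12\langle \varepsilon,\eta(z)\rangle\sqrt{f(z|\theta_1)}\Big)^2\,\mathrm dz=o(\|\varepsilon\|^2).
\]
\end{assumption}

As usual, we write $\nabla f(z|\theta_1)=\eta(z)f(z|\theta_1)$. Fix $h\in\R^\ell$ and set $g(z):=\langle h,\eta(z)\rangle$. With $F=\P_{\theta_1}$ and $G=\P_{\theta_2}$, the local testing problem is
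\begin{equation}\label{eq:local}
H_0:\theta_2=\theta_1\quad\text{against}\quad H_1:\theta_2=\theta_1+h/\sqrt N .
\end{equation}
Suppose $\cR_N\dto N(0,\sigma^2)$ under $H_0$, with $\sigma>0$, and let $z_\alpha=\Phi^{-1}(\alpha)$, where $\Phi$ is the standard normal distribution function. The \emph{asymptotic (Pitman) efficiency} $\mathrm{AE}(\sG)$ is defined by
\begin{equation}\label{eq:AE}
\lim_{N\to\infty}\P_{H_1}(\cR_N<\sigma z_\alpha)=\Phi\big(z_\alpha-\mathrm{AE}(\sG)\big).
\end{equation}

Apart from the classical central limit theorem and L\'evy's continuity theorem, we use three textbook facts. Let $L_N$ be the log-likelihood ratio for \eqref{eq:local}, and put
\[
\dot L_N:=\frac1{\sqrt N}\sum_{j=1}^{N_2}g(Y_j),\qquad \omega:=q\int g^2\,\mathrm d\P_{\theta_1}.
\]

\begin{itemize}
\item[(F1)] \emph{Local asymptotic normality} \cite[Theorem 7.2]{vdv}. Under Assumption \ref{as:qmd}, $\int g\,\mathrm d\P_{\theta_1}=0$ and $\omega<\infty$. Moreover, $L_N=\dot L_N-\omega/2+o_P(1)$ under $H_0$.

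\item[(F2)] \emph{Le Cam's third lemma} \cite[Example 6.7]{vdv}. Suppose that under $H_0$ the pair $(\cR_N,L_N)$ converges to a normal law with means $0,-\omega/2$, variances $\sigma^2,\omega$ and covariance $\tau$. Then $\cR_N\dto N(\tau,\sigma^2)$ under $H_1$.

\item[(F3)] \emph{Efron--Stein inequality} \cite[Theorem 3.1]{blm}. If $U$ has independent coordinates and $U^{(k)}$ is obtained by resampling the $k$-th one, then $\Var H(U)\le\frac12\sum_k\E(H(U)-H(U^{(k)}))^2$ for bounded $H$.
\end{itemize}

\section{Asymptotic Efficiency of Graph-Based Two-Sample Tests}

In the assumptions of this section, $\cZ_N=\{Z_1,\ldots,Z_N\}$ is an i.i.d.\ sample from $\P_{\theta_1}$.

\subsection{Directed Graph Functionals}

Let $m_N$ be the number of edges of $\sG(\cZ_N)$, and $m_N^+$ the number of unordered pairs of vertices joined in both directions. Denote the out-degree and in-degree of $Z_j$ by $d_j^\up$ and $d_j^\dn$, and set
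\[
\lambda_j^\up:=\frac{Nd_j^\up}{m_N},\qquad \lambda_j^\dn:=\frac{Nd_j^\dn}{m_N},\qquad \Delta_N:=\max_j\,(d_j^\up+d_j^\dn).
\]
The numbers of outward and inward 2-stars are $T_2^\up=\sum_j\binom{d_j^\up}{2}$ and $T_2^\dn=\sum_j\binom{d_j^\dn}{2}$. Let $T_2^+$ count the mixed 2-stars, which are the directed paths of length two through three distinct vertices.

\begin{assumption}[Variance Condition]\label{as:var}
For some finite constants $\beta_0,\beta_0^+,\beta_1^\up,\beta_1^\dn,\beta_1^+$,
\[
\frac{N}{m_N^2}\,\big(m_N,\ m_N^+,\ T_2^\up,\ T_2^\dn,\ T_2^+\big)\pto\big(\beta_0,\ \beta_0^+,\ \beta_1^\up,\ \beta_1^\dn,\ \beta_1^+\big).
\]
\end{assumption}

In particular, $m_N>0$ with probability tending to one.

\begin{assumption}[Covariance Condition]\label{as:cov}
For some functions $\lambda^\up(\cdot)$ and $\lambda^\dn(\cdot)$,
\[
\frac1N\sum_j g(Z_j)\lambda_j^\up\pto J^\up:=\int\langle h,\nabla f(z|\theta_1)\rangle\lambda^\up(z)\,\mathrm dz,
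\]
and likewise with $\dn$ in place of $\up$.
\end{assumption}

\begin{assumption}[Normality Condition]\label{as:normal}
$D_N:=N\Delta_N/m_N=O_P(1)$.
\end{assumption}

\begin{remark}
These assumptions are implied by those of \cite{bbb}. The normality condition there asks that either (N1) $\Delta_N=O_P(1)$, or (N2) $\Delta_N\pto\infty$ and $D_N=O_P(1)$. Since $N/m_N\pto\beta_0<\infty$, both give Assumption \ref{as:normal}. It is also assumed there that $\int g^4\,\mathrm d\P_{\theta_1}<\infty$, and that $\lambda^\up(z)$ and $\lambda^\dn(z)$ are the limiting expected scaled degrees of a point inserted at $z$. We use neither.
\end{remark}

Put $r:=2pq$, and define
\begin{align}
\tau&:=\frac r2\big(pJ^\dn-qJ^\up\big),\label{eq:tau}\\
\sigma^2&:=r\left\{\frac{\beta_0-1}{2}+q\beta_1^\up+p\beta_1^\dn-\frac r2\left(\frac{\beta_0}{2}+\beta_0^++\beta_1^\dn+\beta_1^\up+\beta_1^+-2\right)\right\}.\label{eq:sigma}
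\end{align}

\begin{thm}[cf.\ \cite{bbb}]\label{thm:main}
Suppose Assumptions \ref{as:qmd}, \ref{as:var}, \ref{as:cov} and \ref{as:normal} hold. Then, in the problem \eqref{eq:local},
\[
\cR_N\dto N(0,\sigma^2)\ \text{ under }H_0,\qquad \cR_N\dto N(\tau,\sigma^2)\ \text{ under }H_1 .
\]
Consequently, $\mathrm{AE}(\sG)=\tau/\sigma$ whenever $\sigma>0$.
\end{thm}

The proof occupies Appendices \ref{app:main} and \ref{app:key}.

\begin{remark}
The definition of $m_N^+$ in \cite{bbb} mentions ordered pairs, but the calculations there count each pair once, as we do. This is the count for which \eqref{eq:sigma} is correct. For a perfect matching with each edge taken in both directions it gives $\sigma^2=r^2/2$, in agreement with the exact variance in \cite{rosenbaum}.
\end{remark}

\subsection{Undirected Graph Functionals}

If $\sG$ is undirected, let $T_N$ be the fraction of edges having one end in each sample, and double the centering term in \eqref{eq:R}. Let $m_N$ be the number of edges and $d_j$ the degree of $Z_j$.

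\begin{cor}[cf.\ \cite{bbb}]\label{cor:undirected}
Suppose Assumption \ref{as:qmd} holds, $N\max_jd_j/m_N=O_P(1)$, and
\[
\frac N{m_N}\pto\gamma_0,\qquad \frac N{m_N^2}\sum_j\binom{d_j}2\pto\gamma_1,\qquad \frac1{m_N}\sum_jg(Z_j)d_j\pto J,
\]
where $\gamma_0,\gamma_1$ are finite constants and $J=\int\langle h,\nabla f(z|\theta_1)\rangle\lambda(z)\,\mathrm dz$ for some function $\lambda$. Then
\[
\mathrm{AE}(\sG)=\frac{\frac r2(p-q)J}{\sqrt{r\{\gamma_0(1-r)+(\gamma_1-2)(1-2r)\}}},
\]
provided the denominator is positive.
\end{cor}

\section{Discussion}

The proof explains why sparse and dense graphs obey one formula. In both cases the statistic is a quadratic polynomial in the labels whose coefficient matrix has bounded absolute row sums, and the normal approximation uses no other feature of the graph. Growing degrees merely make the quadratic part of the variance vanish in the limit.

We have not sought the weakest degree condition. For the null distribution alone, \cite{athreya,zhuchen} allow much more irregular undirected graphs. Verifying the assumptions for a particular graph is a separate geometric problem, for which we refer to \cite[Section 4]{bbb}.

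\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

In view of (F1) and (F2), it is enough to show that, under $H_0$,
\begin{equation}\label{eq:joint}
\begin{pmatrix}\cR_N\\ \dot L_N\end{pmatrix}\dto N\left(\begin{pmatrix}0\\0\end{pmatrix},\begin{pmatrix}\sigma^2&\tau\\ \tau&\omega\end{pmatrix}\right).
\end{equation}
We generate the null data as follows. Take $Z_1,\ldots,Z_N$ i.i.d.\ from $\P_{\theta_1}$, and let $\cF$ be the $\sigma$-algebra they generate. Independently, choose $\xi$ uniformly among the vectors in $\{0,1\}^N$ with exactly $N_2$ ones, and place $Z_j$ in the second sample when $\xi_j=1$. The graph is $\cF$-measurable. Put
\[
x_j:=\xi_j-q_N,\qquad g_j:=g(Z_j),
\]
so that $\sum_jx_j=0$ and $\dot L_N=N^{-1/2}\sum_jg_j\xi_j$. The event $\{m_N=0\}$ has vanishing probability and is ignored. There are three steps.

\begin{itemize}
\item Section \ref{sec:poly} writes $\cR_N$ as a quadratic polynomial in $x$.
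\item Section \ref{sec:var} obtains $\sigma^2$ and $\tau$ from the coefficients of this polynomial.
\item Section \ref{sec:joint} deduces \eqref{eq:joint} from Proposition \ref{ppn:key}, which is proved in Appendix \ref{app:key}.
\end{itemize}

\subsection{The Statistic as a Quadratic Polynomial}\label{sec:poly}

Let $A_{jk}$ indicate an edge from $Z_j$ to $Z_k$. Define a vector $a$ and a symmetric matrix $B=(b_{jk})$ with zero diagonal by
\[
a_j:=p_N(\lambda_j^\dn-1)-q_N(\lambda_j^\up-1),\qquad b_{jk}:=-\frac{N}{2m_N}(A_{jk}+A_{kj}).
\]
We have $T_N=m_N^{-1}\sum_{j,k}A_{jk}(p_N-x_j)(q_N+x_k)$. Expanding the product and using $\sum_jx_j=0$ gives
\[
\sqrt N\,(T_N-p_Nq_N)=W_N:=\frac{a^tx+x^tBx}{\sqrt N}.
\]
Hence $\cR_N=W_N+O(N^{-1/2})$. Since $\ol{\lambda^\up}=\ol{\lambda^\dn}=1$ and $\lambda_j^\up+\lambda_j^\dn\le D_N$,
\begin{equation}\label{eq:bounds}
\ol a=0,\qquad \max_j|a_j|\le D_N+1,\qquad \max_j\sum_k|b_{jk}|\le D_N .
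\end{equation}

\subsection{Limiting Variance and Covariance}\label{sec:var}

The roles of the conditional variance and covariance will be played by
\begin{equation}\label{eq:vc}
v_N:=p_Nq_N\,\ol{a^2}+\frac{2p_N^2q_N^2}{N}\sum_{j,k}b_{jk}^2,\qquad c_N:=p_Nq_N\,\ol{ag}.
\end{equation}

\begin{lem}\label{lem:vc}
Under the assumptions of Theorem \ref{thm:main}, $v_N\pto\sigma^2$ and $c_N\pto\tau$.
\end{lem}

\begin{proof}
The law of large numbers gives $\ol g\pto0$, so the claim for $c_N$ follows from Assumption \ref{as:cov}. For $v_N$, count pairs of edges:
\begin{align*}
\sum_j(d_j^\up)^2&=2T_2^\up+m_N, &\sum_jd_j^\up d_j^\dn&=T_2^++2m_N^+,\\
\sum_j(d_j^\dn)^2&=2T_2^\dn+m_N, &\sum_{j,k}(A_{jk}+A_{kj})^2&=2m_N+4m_N^+ .
\end{align*}
Multiply each identity by $N/m_N^2$ and apply Assumption \ref{as:var}. Since $\ol{a^2}=\ol{(p_N\lambda^\dn-q_N\lambda^\up)^2}-(p_N-q_N)^2$, we find that $v_N$ converges in probability to
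\[
pq\Big\{p^2(2\beta_1^\dn+\beta_0)+q^2(2\beta_1^\up+\beta_0)-2pq(\beta_1^++2\beta_0^+)-(p-q)^2+pq(\beta_0+2\beta_0^+)\Big\}.
\]
This is \eqref{eq:sigma}, because $pq=\frac r2$, $p^2=p-\frac r2$, $q^2=q-\frac r2$ and $(p-q)^2=1-2r$.
\end{proof}

\subsection{The Joint Null Distribution}\label{sec:joint}

In the next statement only the labels $\xi$ are random.

\begin{ppn}\label{ppn:key}
Let $K\ge1$. Let $a,g\in\R^N$, and let $B$ be a real symmetric matrix with zero diagonal, such that
\[
\ol a=0,\qquad \max_j|a_j|\le K,\qquad \max_j\sum_k|b_{jk}|\le K,\qquad \ol{g^2}\le K^2 .
\]
Put $W=N^{-1/2}(a^tx+x^tBx)$ and $V=N^{-1/2}g^t\xi$, and define $v_N,c_N$ by \eqref{eq:vc}. Then
\[
\left|\E e^{\ii(W+V)}-e^{-v_N/2-c_N}\,\E e^{\ii V}\right|\le\frac{C_K}{\sqrt N},
\]
where $C_K$ depends only on $K$.
\end{ppn}

\subsubsection{Completing the Proof of Theorem \ref{thm:main}}

Fix $t_1,t_2\in\R$, and apply the proposition conditionally on $\cF$ to $t_1a$, $t_1B$ and $t_2g$. We have \eqref{eq:bounds}, $D_N=O_P(1)$ and $\ol{g^2}=O_P(1)$. So for each $\varepsilon>0$ there is a constant $K$ for which the hypotheses hold with probability at least $1-\varepsilon$, for all large $N$. Together with Lemma \ref{lem:vc}, this shows that
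\[
\E\big(e^{\ii(t_1W_N+t_2\dot L_N)}\,\big|\,\cF\big)-e^{-t_1^2\sigma^2/2-t_1t_2\tau}\,\E\big(e^{\ii t_2\dot L_N}\,\big|\,\cF\big)\pto0 .
\]
The left side is bounded, so its expectation tends to zero. By the classical central limit theorem, $\E e^{\ii t_2\dot L_N}\to e^{-t_2^2\omega/2}$. Therefore
\[
\E e^{\ii(t_1W_N+t_2\dot L_N)}\to\exp\left\{-\tfrac12\big(t_1^2\sigma^2+2t_1t_2\tau+t_2^2\omega\big)\right\}.
\]
Since $\cR_N-W_N\pto0$, L\'evy's continuity theorem gives \eqref{eq:joint}. By (F1) and (F2), $\cR_N\dto N(\tau,\sigma^2)$ under $H_1$. If $\sigma>0$, the limit in \eqref{eq:AE} is thus $\Phi(z_\alpha-\tau/\sigma)$. \qed

\subsubsection{Proof of Corollary \ref{cor:undirected}}

As in \cite{bbb}, replace each edge by two opposite edges. This halves $\cR_N$ and so does not change the efficiency. The directed graph satisfies Assumption \ref{as:normal}, Assumption \ref{as:cov} with $J^\up=J^\dn=J/2$, and Assumption \ref{as:var} with constants $(\frac{\gamma_0}2,\frac{\gamma_0}4,\frac{\gamma_1}4,\frac{\gamma_1}4,\frac{\gamma_1}2)$. Substituting in \eqref{eq:tau} and \eqref{eq:sigma} gives $2\tau=\frac r2(p-q)J$ and $4\sigma^2=r\{\gamma_0(1-r)+(\gamma_1-2)(1-2r)\}$. \qed

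\section{Proof of Proposition \ref{ppn:key}}\label{app:key}

All implied constants below depend only on $K$. For $s\in[0,1]$, define
\[
\Psi:=e^{\ii(sW+V)},\qquad \varphi(s):=\E\Psi,\qquad y:=a+Bx,\qquad u:=sa+g+2sBx .
\]
Then $W=N^{-1/2}\sum_jx_jy_j$. Because $|(Bx)_j|\le K$, we have $|y_j|\le2K$ and $|u_j|\le|g_j|+3K$.

\subsection{The Differential Equation}

\begin{lem}\label{lem:ode}
We have $\varphi'(s)=-\E(\Gamma\Psi)+O(N^{-1/2})$, where
\[
\Gamma:=\frac1{N^2}\sum_{j,k}\xi_j(1-\xi_k)\,y_j(u_j-u_k)=p_N\,\ol{\xi yu}-\ol{\xi y}\cdot\ol{(1-\xi)u}.
\]
\end{lem}

\begin{proof}
For a function $H$ of $\xi$, let $H^{jk}$ be its value after $\xi_j$ and $\xi_k$ are exchanged. The exchange preserves the law of $\xi$, and $Nx_j=\sum_k\{\xi_j(1-\xi_k)-\xi_k(1-\xi_j)\}$. Hence
\begin{equation}\label{eq:swap}
\E(x_jH)=\frac1N\sum_k\E\big\{\xi_j(1-\xi_k)(H-H^{jk})\big\}.
\end{equation}
Taking $H=y_j\Psi$ and summing over $j$, we get
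\begin{equation}\label{eq:derivative}
\varphi'(s)=\ii\,\E(W\Psi)=\frac{\ii}{N^{3/2}}\sum_{j,k}\E\Big\{\xi_j(1-\xi_k)\big(y_j\Psi-(y_j\Psi)^{jk}\big)\Big\}.
\end{equation}
When $\xi_j=1$ and $\xi_k=0$, the exchange lowers $x_j$ by one and raises $x_k$ by one. It therefore adds $b_{jk}$ to $y_j$, and adds $\delta:=N^{-1/2}(u_k-u_j-2sb_{jk})$ to $sW+V$. Using $|e^{\ii\delta}-1-\ii\delta|\le\delta^2/2$,
\begin{align*}
y_j\Psi-(y_j\Psi)^{jk}&=\Psi\big\{y_j(1-e^{\ii\delta})-b_{jk}e^{\ii\delta}\big\}\\
&=\frac{\ii\,\Psi\,y_j(u_j-u_k)}{\sqrt N}+O\left(|b_{jk}|+\frac{1+g_j^2+g_k^2}{N}\right).
\end{align*}
The error terms sum to $O(N)$ over all $j,k$. Substitution in \eqref{eq:derivative} proves the lemma.
\end{proof}

\subsection{Evaluating the Coefficient}

Let $\xi^*$ have i.i.d.\ Bernoulli$(q_N)$ coordinates.

\begin{lem}\label{lem:coupling}
If $H:\{0,1\}^N\to\R$ changes by at most $\rho_k$ when its $k$-th argument is flipped, then $\E|H(\xi)-\E H(\xi^*)|\le(\sum_k\rho_k^2)^{1/2}$.
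\end{lem}

\begin{proof}
Let $M$ be the number of ones in $\xi^*$. Flip $M-N_2$ uniformly chosen ones if $M>N_2$, and $N_2-M$ uniformly chosen zeros otherwise. By symmetry, the result is distributed as $\xi$, and each coordinate is flipped with probability $\E|M-N_2|/N\le1/(2\sqrt N)$. Under this coupling,
\[
\E|H(\xi)-H(\xi^*)|\le\frac1{2\sqrt N}\sum_k\rho_k\le\frac12\Big(\sum_k\rho_k^2\Big)^{1/2}.
\]
By (F3), $\Var H(\xi^*)\le p_Nq_N\sum_k\rho_k^2\le\frac14\sum_k\rho_k^2$. The triangle inequality finishes the proof.
\end{proof}

\begin{lem}\label{lem:gamma}
We have $\E|\Gamma-(sv_N+c_N)|=O(N^{-1/2})$.
\end{lem}

\begin{proof}
Let $w=\zeta+\kappa Bx$, where $\kappa\in[0,2]$ and $\zeta$ is a fixed vector with $\ol{\zeta^2}=O(1)$. Regard $H=\ol{\xi yw}$ as a function on all of $\{0,1\}^N$, still with $x_j=\xi_j-q_N$. Flipping $\xi_k$ changes $y_j$ by $\pm b_{jk}$ and $w_j$ by $\pm\kappa b_{jk}$. Since $|y_j|\le2K$ and $|w_j|\le|\zeta_j|+2K$, Lemma \ref{lem:coupling} applies with
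\[
\rho_k=O\Big(\frac1N\Big)\Big(1+|\zeta_k|+\sum_j|b_{jk}||\zeta_j|\Big).
\]
By the Cauchy--Schwarz inequality, $\sum_k(\sum_j|b_{jk}||\zeta_j|)^2\le K^2\sum_j\zeta_j^2$. Thus $\sum_k\rho_k^2=O(1/N)$.

With independent labels, $\xi_j$ is independent of $(y_j,w_j)$ because $b_{jj}=0$, and $\E(y_jw_j)=a_j\zeta_j+\kappa p_Nq_N\sum_kb_{jk}^2$. Hence, for the original labels,
\[
\E\bigg|\,\ol{\xi yw}-q_N\Big(\ol{a\zeta}+\frac{\kappa p_Nq_N}{N}\sum_{j,k}b_{jk}^2\Big)\bigg|=O(N^{-1/2}).
\]
The choice $\zeta=sa+g$, $\kappa=2s$ gives $\E|p_N\,\ol{\xi yu}-(sv_N+c_N)|=O(N^{-1/2})$. The choice $\zeta=(1,\ldots,1)$, $\kappa=0$ gives $\E|\ol{\xi y}|=O(N^{-1/2})$, since $\ol a=0$. As $|\ol{(1-\xi)u}|\le4K$, the lemma follows.
\end{proof}

\subsection{Completing the Proof of Proposition \ref{ppn:key}}

Since $|\Psi|=1$, Lemmas \ref{lem:ode} and \ref{lem:gamma} show that, uniformly in $s\in[0,1]$,
\[
\varphi'(s)=-(sv_N+c_N)\,\varphi(s)+O(N^{-1/2}).
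\]
Both $v_N$ and $c_N$ are $O(1)$, so the derivative of $e^{s^2v_N/2+sc_N}\varphi(s)$ is $O(N^{-1/2})$. Integrating over $[0,1]$ gives $\varphi(1)=e^{-v_N/2-c_N}\varphi(0)+O(N^{-1/2})$, which is the assertion. \qed

\begin{thebibliography}{99}

\bibitem{athreya} S. Athreya, B. B. Bhattacharya, Y. Dahiya, K. Das, S. Ghoshal, S. Maniyar, and E. S. Roy, Third and fourth moment phenomena for monochromatic edges and applications to graph-based two-sample tests, arXiv:2610.29215, 2026.

\bibitem{be} A. D. Barbour and G. K. Eagleson, Random association of symmetric arrays, \emph{Stochastic Anal. Appl.} 4, 239--281, 1986.

\bibitem{bbb} B. B. Bhattacharya, A general asymptotic framework for distribution-free graph-based two-sample tests, \emph{J. R. Stat. Soc. Ser. B} 81, 575--602, 2019. Section numbers refer to arXiv:1508.07530.

\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

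\bibitem{chatterjee} S. Chatterjee, A new method of normal approximation, \emph{Ann. Probab.} 36, 1584--1610, 2008.

\bibitem{chenfriedman} H. Chen and J. H. Friedman, A new graph-based two-sample test for multivariate and object data, \emph{J. Amer. Statist. Assoc.} 112, 397--409, 2017.

\bibitem{chenpoly} L. H. Y. Chen and G. Poly, Stein's method, Malliavin calculus, Dirichlet forms and the fourth moment theorem, arXiv:1404.4784, 2014.

\bibitem{chenrollin} L. H. Y. Chen and A. R\"ollin, Stein couplings for normal approximation, arXiv:1003.6039, 2010.

\bibitem{chenshao} L. H. Y. Chen and Q.-M. Shao, Normal approximation under local dependence, \emph{Ann. Probab.} 32, 1985--2028, 2004.

\bibitem{daniels} H. E. Daniels, The relation between measures of correlation in the universe of sample permutations, \emph{Biometrika} 33, 129--135, 1944.

\bibitem{fangrollin} X. Fang and A. R\"ollin, Rates of convergence for multivariate normal approximation with applications to dense graphs and doubly indexed permutation statistics, \emph{Bernoulli} 21, 2157--2189, 2015.

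\bibitem{fr} J. H. Friedman and L. C. Rafsky, Multivariate generalizations of the Wald--Wolfowitz and Smirnov two-sample tests, \emph{Ann. Statist.} 7, 697--717, 1979.

\bibitem{hajek} J. H\'ajek, Limiting distributions in simple random sampling from a finite population, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5, 361--374, 1960.

\bibitem{henze} N. Henze, A multivariate two-sample test based on the number of nearest neighbor type coincidences, \emph{Ann. Statist.} 16, 772--783, 1988.

\bibitem{lsx} S.-H. Liu, Q.-M. Shao, and J.-Y. Xu, Cram\'er-type moderate deviation for double index permutation statistics, arXiv:2603.25459, 2026.

\bibitem{pham} D. T. Pham, J. M\"ocks, and L. Sroka, Asymptotic normality of double-indexed linear permutation statistics, \emph{Ann. Inst. Statist. Math.} 41, 415--427, 1989.

\bibitem{rr} G. Reinert and A. R\"ollin, Multivariate normal approximation with Stein's method of exchangeable pairs under a general linearity condition, \emph{Ann. Probab.} 37, 2150--2173, 2009.

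\bibitem{rollin} A. R\"ollin, Kolmogorov bounds for the normal approximation of the number of triangles in the Erd\H{o}s--R\'enyi random graph, arXiv:1704.00410, 2017.

\bibitem{rosenbaum} P. R. Rosenbaum, An exact distribution-free test comparing two multivariate distributions based on adjacency, \emph{J. R. Stat. Soc. Ser. B} 67, 515--530, 2005.

\bibitem{schilling} M. F. Schilling, Multivariate two-sample tests based on nearest neighbors, \emph{J. Amer. Statist. Assoc.} 81, 799--806, 1986.

\bibitem{tikhomirov} A. N. Tikhomirov, On the convergence rate in the central limit theorem for weakly dependent random variables, \emph{Theory Probab. Appl.} 25, 790--809, 1980.

\bibitem{vdv} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.

\bibitem{zhao} L. Zhao, Z. Bai, C.-C. Chao, and W.-Q. Liang, Error bound in a central limit theorem of double-indexed permutation statistics, \emph{Ann. Statist.} 25, 2210--2227, 1997.

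\bibitem{zhuchen} Y. Zhu and H. Chen, Limiting distributions of graph-based test statistics on sparse and dense graphs, arXiv:2108.07446, 2021.

\end{thebibliography}

\end{document}
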